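# The Limits of Exact Verification of Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

### Equivalence, Moments, and the Cost of Erasing a Variable

**Abstract.** We study *guard-free* probabilistic programs, whose control flow depends on coin flips only. With affine assignments, they are the standard infinite-state class for exact reasoning, since their moments obey linear recurrences. We prove that their *equivalence is nevertheless undecidable*, already for assignments of the forms $v:=v+1$, $z:=z+v$, and $v:=0$. Erasure is responsible: if all assignments are invertible, then *equivalence is decidable*. Decidability extends to invertible polynomial assignments when the programs count their loop iterations.

Our undecidability proof simulates zero tests by letting runs cancel each other. The same method shows that strongest moment invariants of unguarded polynomial loops, previously known to be Skolem-hard, are *uncomputable*.

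## 1 Introduction

A probabilistic program turns each input into a distribution over outputs. The weakest preexpectation calculus [Kozen 1985; McIver and Morgan 2005] describes this distribution through expected values: $\mathsf{wp}[\![C]\!](f)$ maps an initial state to the expected final value of $f$. Two programs can replace each other exactly if they have the same weakest preexpectations.

*Verification, relatively.* Batz, Kaminski, Katoen, and Matheja [2021] gave a language $\mathsf{Exp}$ of expectations that is closed under $\mathsf{wp}$. Their result reduces verification to comparing two expressions, and so yields relative completeness in the sense of Cook [1978]. The comparison is left to an oracle, because $\mathsf{Exp}$ contains arithmetic. They proposed their language as a starting point for finding fragments of programs and assertions in which reasoning becomes tractable.

*Verification, absolutely.* For ordinary programs, the classical way to dispense with the oracle is to drop the guards and keep affine assignments. All affine invariants [Karr 1976], and even all polynomial invariants [Hrushovski et al. 2023], then become computable. The same restriction underlies exact methods for probabilistic programs. When branching depends only on coins or finite data, the moments of affine and related loops have computable closed forms [Bartocci et al. 2019; Moosbrugger et al. 2022]. This leaves two basic questions about guard-free programs:

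1. *Equivalence:* With affine assignments we can compare any given moment. Can we compare whole distributions?
2. *Moments:* Can we still compute the relations between moments when assignments are polynomial?

To our knowledge, the first question has not been answered. For the second, Müllner, Moosbrugger, and Kovács [2024] proved Skolem-hardness and left computability open.

*Main contribution.* We answer both questions negatively and identify the construct responsible for the first answer:

> Equivalence of guard-free affine probabilistic programs is **undecidable**.
> It is **decidable** if no assignment erases a variable.

Table 1 lists the results on equivalence. A program is *clocked* if it counts its loop iterations in a variable.

| Assignments | All programs | Clocked programs |
|---|---|---|
| $v:=v+1,\ \ z:=z+v,\ \ v:=0$ | undecidable (Thm. 5.2) | undecidable (Thm. 5.2) |
| invertible affine | decidable (Thm. 7.1) | decidable (Thm. 7.1) |
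| invertible polynomial | open | decidable (Thm. 8.1) |

*Table 1. Equivalence of guard-free programs.*

For the second question, Theorem 4.1 shows that even checking the invariant "the expected value of $w$ is $0$" is undecidable for quadratic updates.

*Challenges and usefulness.* Whether an affine program can produce one particular output is undecidable, by an easy reduction from Post's correspondence problem. Such reductions say nothing about equivalence. They use a few good runs among many meaningless ones, whereas equivalence requires *all* output probabilities to agree. Exact counting problems of this kind are often decidable where their Boolean versions are not, as for multitape automata [Harju and Karhumäki 1991].

Moreover, a guard-free program cannot inspect its data. We therefore store a counter in the *difference of two distributions*, arranged so that erasing a variable cancels this difference precisely when the counter is positive. An erasure thus acts as a zero test.

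Decidability faces a different obstacle. Runs of different lengths can compute the same function, so an output probability is an infinite sum. We turn the equality of these sums into a statement about the rank of a matrix over a group ring. This rank can be approximated effectively and takes values in a known discrete set.

*Further related work.* Equivalence is decidable for probabilistic programs over finite data [Murawski and Ouaknine 2005] and for probabilistic automata that accumulate constant rewards [Kiefer et al. 2013]. Chen et al. [2022] use generating functions to compare certain loops with loop-free specifications. Batz, Katoen, and Orhan [2025] give quantifier elimination for a linear fragment of $\mathsf{Exp}$ and apply it to loop-free programs. Majumdar and Sathiyanarayana [2025] give relatively complete termination rules, again with an arithmetic oracle.

We borrow several ideas. The identities behind our counters are those of the classical creation and annihilation operators and their $q$-analogues [Blasiak and Flajolet 2011; Kac and Cheung 2002]. Section 7 uses an estimate of Lück [1994] and an integrality theorem for $p$-adic groups. That such ingredients make kernel dimensions over group rings computable is known [Grabowski 2015; Löh and Uschold 2023]. Section 8 combines the division ring argument of Harju and Karhumäki with the $p$-adic treatment of polynomial automorphisms [Bass and Lubotzky 1983; Poonen 2014].

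*Organization of the paper.* Section 2 introduces guard-free programs, and Section 3 formulates the equivalence problem. We prove *undecidability* for moment invariants in Section 4 and for affine equivalence in Section 5. We outline the *decidability* proofs in Section 6 and carry them out in Sections 7 and 8. Sections 9 and 10 discuss variants and consequences, and Section 11 concludes.

## 2 Guard-Free Probabilistic Programs

### 2.1 Syntax

Fix $n$ variables. A *state* is a vector $\sigma\in\mathbb Q^n$. Programs are given by

$$C\ \longrightarrow\ \texttt{skip}\ \mid\ x:=e\ \mid\ C;C\ \mid\ \{C\}\,[\theta]\,\{C\}\ \mid\ \texttt{while}(\texttt{flip}(\theta))\{C\},$$

where $e$ is a polynomial with rational coefficients and $\theta\in[0,1]$ is rational. In a loop we require $\theta<1$. The loop tosses a fresh coin before each iteration and continues with probability $\theta$. Every program therefore terminates almost surely.

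### 2.2 Weakest Preexpectations

For $f\colon\mathbb Q^n\to[0,\infty]$, the transformer $\mathsf{wp}$ is defined as usual:

| $C$ | $\mathsf{wp}[\![C]\!](f)$ |
|---|---|
| $\texttt{skip}$ | $f$ |
| $x:=e$ | $f[x/e]$ |
| $C_1;C_2$ | $\mathsf{wp}[\![C_1]\!](\mathsf{wp}[\![C_2]\!](f))$ |
| $\{C_1\}[\theta]\{C_2\}$ | $\theta\cdot\mathsf{wp}[\![C_1]\!](f)+(1-\theta)\cdot\mathsf{wp}[\![C_2]\!](f)$ |
| $\texttt{while}(\texttt{flip}(\theta))\{C'\}$ | $\mathrm{lfp}\,Y.\ (1-\theta)\cdot f+\theta\cdot\mathsf{wp}[\![C']\!](Y)$ |

The assignments along a terminating run compose to a polynomial map $g\colon\mathbb Q^n\to\mathbb Q^n$. The probability of the run does not depend on the initial state. Let $[\![C]\!](g)$ be the total probability of the runs that compose to $g$. Induction on $C$ gives

$$\mathsf{wp}[\![C]\!](f)(\sigma)=\sum_g[\![C]\!](g)\cdot f(g(\sigma)).\tag{1}$$

### 2.3 Flowcharts

A *flowchart* is a finite directed graph with a start node and an exit node. Each edge carries a positive rational probability and a possibly empty sequence of assignments. The exit has no outgoing edges and is reachable from every node. At every other node, the outgoing probabilities sum to $1$.

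**Lemma 2.1.** *Programs and flowcharts can be effectively translated into each other, preserving the distribution of the executed sequence of assignments.*

*Proof.* The control-flow graph of a program is a flowchart. The converse is state elimination (cf. Różowski and Silva [2024]). Add a fresh start node, allow programs as edge labels, and merge parallel edges by probabilistic choice. Consider an inner node with self-loop $(\theta,C)$, taking $\theta=0$ if it has none. Since the exit is reachable, $\theta<1$. Delete the node, and replace each pair of an incoming edge $(\theta_1,C_1)$ and an outgoing edge $(\theta_2,C_2)$ by

$$\Bigl(\tfrac{\theta_1\theta_2}{1-\theta},\ \ C_1;\ \texttt{while}(\texttt{flip}(\theta))\{C\};\ C_2\Bigr).$$

This preserves the probability of every path. Eventually a single edge remains. ∎

## 3 Towards a Decidable Fragment

**Definition 3.1 (Equivalence).** We write $C\equiv C'$ if $\mathsf{wp}[\![C]\!](f)=\mathsf{wp}[\![C']\!](f)$ for all $f$. Equivalently, $C$ and $C'$ have the same output distribution on every input. △

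**Definition 3.2 (Fragments).** A program is

- *affine* if all right-hand sides have degree at most one;
- *reversible* if every assignment has the form $x:=c\cdot x+e$, where $c$ is a nonzero rational and $x$ does not occur in $e$;
- *clocked* if a designated variable $t$ is assigned only by $t:=t+1$, and every cycle of the flowchart contains this assignment. △

An affine assignment to $x$ fails to be reversible exactly if its right-hand side does not depend on $x$, that is, if it erases $x$.

**Lemma 3.3.** *$C\equiv C'$ if and only if $[\![C]\!]=[\![C']\!]$.*

*Proof.* One direction follows from (1). For the other, let $r=[\![C]\!]-[\![C']\!]$ and suppose $r(g_0)\ne0$. Choose a finite set $F\ni g_0$ with $\sum_{g\notin F}|r(g)|<|r(g_0)|$. Choose $\sigma\in\mathbb N^n$ with $g(\sigma)\ne g_0(\sigma)$ for all $g\in F\setminus\{g_0\}$. This is possible because $\mathbb N^n$ is not covered by the zero sets of finitely many nonzero polynomials. By (1), the indicator function of $g_0(\sigma)$ separates the two programs at $\sigma$. ∎

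Each number $[\![C]\!](g)$ can be approximated to any precision by enumerating runs. Inequivalence is therefore semidecidable, and equivalence lies in $\Pi^0_1$.

## 4 Undecidability for Moment Invariants

We begin with moments, where cancellation is easiest to see.

A *Minsky machine* has two counters $c_1,c_2\in\mathbb N$, initially zero, and finitely many locations, including $\lambda_0$ and $\mathit{halt}$. Its transitions are triples $(\lambda,\mathit{op},\lambda')$. Each location other than $\mathit{halt}$ has either one transition $\mathsf{inc}_j$, or two transitions $\mathsf{dec}_j$ and $\mathsf{zero}_j$. Here $\mathsf{dec}_j$ is enabled if $c_j>0$, and $\mathsf{zero}_j$ is enabled if $c_j=0$. We may assume that the machine empties both counters before it halts. Non-halting is $\Pi^0_1$-complete [Minsky 1967].

An *unguarded polynomial loop* starts in a given state and repeats a body forever. The body picks one of finitely many simultaneous polynomial updates at random. We write $\mathbb E_k$ for expected values after $k$ iterations.

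**Theorem 4.1.** *Given an unguarded polynomial loop with updates of degree at most two and a variable $w$, it is $\Pi^0_1$-complete to decide whether $\mathbb E_k[w]=0$ for all $k$.*

*Proof.* Membership holds because each $\mathbb E_k[w]$ is a computable rational. For hardness, take a Minsky machine. We use variables $x_1,x_2$ and a variable $w_\lambda$ for each location. Initially $w_{\lambda_0}=1$ and all other variables are $0$.

Each transition $(\lambda,\mathit{op},\lambda')$ contributes the updates below. Every update also sets all $w$-variables other than $w_{\lambda'}$ to $0$.

| $\mathit{op}$ | new $w_{\lambda'}$ | new $x_j$ |
|---|---|---|
| $\mathsf{inc}_j$, first update | $w_\lambda$ | $x_j+1$ |
| $\mathsf{inc}_j$, second update | $-w_\lambda$ | $x_j$ |
| $\mathsf{dec}_j$ | $x_j\cdot w_\lambda$ | $x_j-1$ |
| $\mathsf{zero}_j$ | $w_\lambda$ | $0$ |

The body picks uniformly among all $K$ updates. Consider the Laurent polynomials

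$$F_{k,\lambda}(u_1,u_2)=K^k\cdot\mathbb E_k\bigl[w_\lambda\,u_1^{x_1}u_2^{x_2}\bigr].$$

By the table, $F_{k+1,\lambda'}$ is the sum of $\mathit{op}(F_{k,\lambda})$ over all transitions $(\lambda,\mathit{op},\lambda')$, where

$$\mathsf{inc}_j(F)=(u_j-1)F,\qquad \mathsf{dec}_j(F)=\partial F/\partial u_j,\qquad \mathsf{zero}_j(F)=F|_{u_j=1}.$$

Apply these operators to $(u_1-1)^{c_1}(u_2-1)^{c_2}$. A disabled operation gives $0$. An enabled operation gives a positive multiple of the polynomial for the updated counters.

By induction, $F_{k,\lambda}$ is a positive multiple of $(u_1-1)^{c_1}(u_2-1)^{c_2}$ if the machine is in configuration $(\lambda,c_1,c_2)$ after $k$ steps, and is $0$ otherwise. Hence $\mathbb E_k[w_{\mathit{halt}}]=K^{-k}F_{k,\mathit{halt}}(1,1)$ is nonzero exactly if the machine halts at step $k$. ∎

The *strongest moment invariant* of a given order is the ideal of polynomial relations that the moments up to that order satisfy for all $k$ [Müllner et al. 2024].

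**Corollary 4.2.** *Strongest moment invariants of unguarded polynomial loops are not computable, even for order one.*

*Proof.* Given a basis of the ideal, we could decide whether it contains the polynomial $\mathbb E[w_{\mathit{halt}}]$. ∎

The corollary does not depend on how the random choice is written. A sampled selector variable and Lagrange interpolation turn the body into a straight-line polynomial update.

## 5 Undecidability for Affine Programs

### 5.1 Basic Idea: Moving the Weight into an Exponent

The only nonlinear step in Section 4 multiplies a weight by $x_j$. To remove it, we take the weight of a run to be $\pm q^z$, where $z$ is a program variable and $q$ is an indeterminate. The affine assignment $z:=z+x$ then multiplies the weight by $q^x$. The sign is kept in the flowchart, and we compare positive runs with negative ones.

### 5.2 Encoding Counters

We use the variable $z$ and three variables $a_j,b_j,x_j$ per counter. Dropping the index $j$, we associate the following signed commands with the operations:

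| $\mathit{op}$ | sign | command |
|---|---|---|
| $\mathsf{inc}$ | $+$ | $z:=z+b;\ \ x:=x+1;\ \ a:=a+1$ |
| $\mathsf{inc}$ | $-$ | $z:=z+a;\ \ a:=a+1$ |
| $\mathsf{dec}$ | $+$ | $z:=z+b;\ \ z:=z+x;\ \ b:=b+1$ |
| $\mathsf{dec}$ | $-$ | $z:=z+a;\ \ z:=z+x;\ \ b:=b+1$ |
| $\mathsf{zero}$ | $+$ | $x:=0;\ \ a:=0;\ \ b:=0$ |

Let $\pi$ be a path from $\lambda_0$ in the transition graph of the machine. It need not respect the counter values. An *execution* of $\pi$ starts with all variables zero and runs one command for each transition. Its sign is the product of the chosen signs. The final values of $a_j$ and $b_j$ depend only on $\pi$. Define

$$H_\pi(q,u_1,u_2)=\sum_{\text{executions of }\pi}\mathrm{sign}\cdot q^{z}u_1^{x_1}u_2^{x_2},\qquad \Phi_{a,b}(u)=\prod_{i=0}^{a-1}\bigl(q^bu-q^i\bigr),$$

where the exponents in $H_\pi$ are the final values of the variables.

**Lemma 5.1.** *If $\pi$ takes a disabled transition, then $H_\pi=0$. Otherwise, the counters after $\pi$ are $c_j=a_j-b_j$, and*

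$$H_\pi=\kappa\cdot\Phi_{a_1,b_1}(u_1)\cdot\Phi_{a_2,b_2}(u_2),$$

*where $\kappa$ is a possibly empty product of factors $q^i-q^k$ with $i\neq k$.*

*Proof.* We use induction on $\pi$. The empty path has $H_\pi=1$. By the table, appending an operation acts on the variable $u$ of its counter as follows:

$$\mathsf{inc}\colon H\mapsto(q^bu-q^a)\,H(u),\qquad \mathsf{dec}\colon H\mapsto(q^b-q^a)\,H(qu),\qquad \mathsf{zero}\colon H\mapsto H(1).$$

In particular, $0$ remains $0$. Otherwise $b\le a$ by the induction hypothesis, and it suffices to consider the factor $\Phi_{a,b}$.

*The case $\mathsf{inc}$.* We have $(q^bu-q^a)\,\Phi_{a,b}(u)=\Phi_{a+1,b}(u)$.

*The case $\mathsf{dec}$.* We have $(q^b-q^a)\,\Phi_{a,b}(qu)=(q^b-q^a)\,\Phi_{a,b+1}(u)$. This vanishes exactly if $a=b$, that is, if the transition is disabled.

*The case $\mathsf{zero}$.* We have $\Phi_{a,b}(1)=\prod_{i<a}(q^b-q^i)$. This vanishes exactly if $b<a$, that is, if the transition is disabled. If $a=b$, the product becomes part of $\kappa$, and the new factor is $\Phi_{0,0}=1$. ∎

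### 5.3 The Undecidability Proof

**Theorem 5.2.** *Equivalence is $\Pi^0_1$-complete for guard-free programs with seven variables and assignments of the forms $v:=v+1$, $z:=z+v$, and $v:=0$. With an eighth variable, the same holds for clocked programs.*

*Moreover, from a Minsky machine one can compute such programs $C_+$ and $C_-$ for which the following are equivalent:*

1. *The machine does not halt.*
2. *$C_+\equiv C_-$.*
3. *$\mathsf{wp}[\![C_+]\!](2^{-z})=\mathsf{wp}[\![C_-]\!](2^{-z})$.*

*Proof.* By Section 3, it suffices to prove the last statement. By Lemma 2.1, we may describe flowcharts. Besides start and exit, there are nodes $(\lambda,s)$ for each location $\lambda$ and sign $s$. The edges are as follows.

- An edge from the start to $(\lambda_0,+)$ sets all seven variables to $0$.
- For each transition $(\lambda,\mathit{op},\lambda')$, each sign $s$, and each command of $\mathit{op}$ with sign $s'$, an edge from $(\lambda,s)$ to $(\lambda',ss')$ runs that command. It has probability $1/4$.
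- A node $(\lambda,s)$ with $\lambda\neq\mathit{halt}$ has at most three such edges. With the remaining probability, it *gives up* and moves to the exit.
- Both nodes $(\mathit{halt},s)$ lead to the exit. In $C_+$, the edge from $(\mathit{halt},+)$ runs $z:=z+1$. In $C_-$, the edge from $(\mathit{halt},-)$ does so instead.

We compute the difference of the two output distributions. Runs that give up contribute equally to both. Every other run is an execution of a path $\pi$ from $\lambda_0$ to $\mathit{halt}$, and has probability $4^{-|\pi|}$. A positive execution contributes $q^{z+1}$ to the generating function of $C_+$ and $q^z$ to that of $C_-$. For a negative execution the roles are reversed.

The executions of $\pi$ all agree on $a_j$ and $b_j$. In the remaining variables, their total contribution to the difference has generating function

$$4^{-|\pi|}\,(q-1)\,H_\pi.\tag{2}$$

We may sum these contributions over $\pi$, since the probabilities are absolutely summable.

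If the machine does not halt, then every such $\pi$ takes a disabled transition. By Lemma 5.1 all contributions vanish, so $C_+\equiv C_-$. Thus the first statement implies the second, which clearly implies the third.

If the machine halts, then exactly one path $\pi$ contributes, and it ends with $a_j=b_j$. Evaluating (2) at $q=\frac12$ and $u_1=u_2=1$ gives

$$\mathsf{wp}[\![C_+]\!](2^{-z})-\mathsf{wp}[\![C_-]\!](2^{-z})=-\tfrac12\cdot4^{-|\pi|}\cdot H_\pi(\tfrac12,1,1).$$

By Lemma 5.1, the last factor is a product of numbers $2^{-i}-2^{-k}$ with $i\ne k$. Hence the third statement fails.

For clocked programs, add $t:=t+1$ to every edge. All executions of $\pi$ advance the clock equally, so the argument is unchanged. The translation of Lemma 2.1 keeps the programs clocked, because each pass through a loop body corresponds to a closed walk in the flowchart. ∎

### 5.4 Example

The path $\mathsf{inc},\mathsf{inc},\mathsf{dec}$ has eight executions, and

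$$H=(1-q^2)(qu-1)(qu-q).$$

The counter is $1$, so a zero test would be wrong. Indeed, setting $u=1$ gives $0$: once $x$ is erased, the positive and negative executions have the same outputs. After a second decrement,

$$H=(q-q^2)(1-q^2)(q^2u-1)(q^2u-q),$$

which survives the zero test.

## 6 Decidability for Reversible Programs — Overview

### 6.1 Setup

Let $C$ and $C'$ be reversible. Their assignments generate a group $G$ of polynomial bijections under composition. Its *group ring* $\mathbb Q[G]$ consists of the finite formal sums $\sum_g r(g)\,g$. For finite or infinite sums, write $\|r\|=\sum_g|r(g)|$.

By Lemma 3.3, we must decide whether $r=[\![C]\!]-[\![C']\!]$ is zero. Take the disjoint union of the two flowcharts, with $d$ nodes in total. Define $M\in\mathbb Q[G]^{d\times d}$ by letting $M_{ij}$ be the sum of $\theta\cdot g$ over the edges from $j$ to $i$, where $\theta$ is the probability of the edge and $g$ is its map. Let the column $\beta$ have entries $1$ and $-1$ at the start nodes of $C$ and $C'$. Let the row $\gamma$ have entry $1$ at both exits. All other entries are $0$. Then

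$$r=\sum_{k\ge0}\gamma M^k\beta.\tag{3}$$

The entries of $M^k$ decay geometrically in $\|\cdot\|$, since an exit is reachable from every node.

### 6.2 Basic Idea: Linear Algebra over the Group Ring

Over a field, $r=\gamma(1-M)^{-1}\beta$ would vanish exactly if the matrix

$$\begin{pmatrix}1-M&\beta\\ \gamma&0\end{pmatrix}\tag{4}$$

were singular. For affine programs, Section 7 makes sense of this criterion by measuring the kernel of (4) in finite quotients of $G$. For clocked programs, runs with different clock values cannot cancel, so the sum splits into finite pieces. Section 8 shows that a bounded number of these pieces determines the rest.

In both sections, $p$ is an odd prime such that all coefficients in the assignments and their inverses are $p$-adic integers. Such a prime is easy to compute. All elements of $G$ then have coefficients in $\mathbb Z_p$.

## 7 Decidability for Reversible Affine Programs

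**Theorem 7.1.** *Equivalence of reversible affine programs is decidable. Moreover, from two such programs one can compute a bound such that, for every larger prime $\ell$, they are equivalent if and only if they are equivalent with variables ranging over $\mathbb F_\ell$.*

Using homogeneous coordinates, we regard $G$ as a subgroup of $\mathrm{GL}_N(\mathbb Z_p)$ with $N=n+1$.

### 7.1 Kernels in Finite Actions

Let $L$ be the matrix (4), multiplied by a common denominator of its coefficients. It is a square matrix over $\mathbb Z[G]$ of size $D=d+1$.

If $G$ acts on a finite set $\Omega$, then each $g$ acts on $\mathbb R^\Omega$ by a permutation matrix. Thus $L$, $M$, and $r$ induce real matrices $L_\Omega$, $M_\Omega$, and $r_\Omega$. Put

$$\nu(\Omega)=\frac{\dim\ker L_\Omega}{|\Omega|}.$$

The matrix $1-M_\Omega$ is invertible, with inverse $\sum_kM_\Omega^k$. Eliminating it from (4) and using (3) gives

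$$\nu(\Omega)=\frac{\dim\ker r_\Omega}{|\Omega|}.\tag{5}$$

### 7.2 A Gap

Let $\Gamma_j$ be the kernel of the reduction map $\mathrm{GL}_N(\mathbb Z_p)\to\mathrm{GL}_N(\mathbb Z/p^j)$. We use the following known result.

**Theorem 7.2** (Harris [1979]; Farkas and Linnell [2006]; see also Bergeron et al. [2014]). *Let $p$ be odd and let $A$ be a $k\times k$ matrix over $\mathbb Q[\Gamma_1]$. The dimension of the kernel of $A$ on $\mathbb Q[\Gamma_1/\Gamma_j]^k$, divided by $|\Gamma_1/\Gamma_j|$, converges to an integer as $j\to\infty$.*

Let $G$ act on $\Omega_j=\mathrm{GL}_N(\mathbb Z/p^j)$ by left multiplication, and put $m=|\mathrm{GL}_N(\mathbb F_p)|$.

**Lemma 7.3.** *The limit $\nu_\infty=\lim_j\nu(\Omega_j)$ exists. If $r=0$, then $\nu_\infty=1$. If $r\ne0$, then $\nu_\infty\le1-1/m$.*

*Proof.* Fix representatives of the $m$ cosets of $\Gamma_1$ in $\mathrm{GL}_N(\mathbb Z_p)$. They split $\Omega_j$ into $m$ copies of $\Gamma_1/\Gamma_j$. Under this splitting, $L$ acts as a $Dm\times Dm$ matrix over $\mathbb Z[\Gamma_1]$ that does not depend on $j$. By Theorem 7.2, the limit exists and is a multiple of $1/m$.

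If $r=0$, then $\nu_\infty=1$ by (5). Suppose $r(g_0)\ne0$, and let $\rho_j$ be the sum of $r(g)$ over all $g\equiv g_0\pmod{p^j}$. Since $\|r\|$ is finite, $\rho_j\to r(g_0)$.

Every column of $r_{\Omega_j}$ contains the entry $\rho_j$, and every singular value of $r_{\Omega_j}$ is at most $\|r\|$. The sum of the squared entries equals the sum of the squared singular values, so

$$|\Omega_j|\cdot\rho_j^2\ \le\ \operatorname{rank}(r_{\Omega_j})\cdot\|r\|^2.$$

By (5), $\nu_\infty\le1-r(g_0)^2/\|r\|^2<1$. As a multiple of $1/m$, it is at most $1-1/m$. ∎

### 7.3 Approximating the Limit

Let $L^*$ be obtained by transposing $L$ and inverting its group elements, and let $\Delta=L^*L$. Then $\Delta_\Omega=L_\Omega^{\mathsf T}L_\Omega$. Choose an integer $K\ge2$ with $K\ge(\sum_{i,j}\|L_{ij}\|)^2$. Put $\varepsilon=K^{-4Dm}$, and choose $s$ with $D(1-\varepsilon/K)^s\le1/(4m)$. Finally, compute

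$$P=(1-\Delta/K)^s\ \in\ \mathbb Q[G]^{D\times D}.$$

The next lemma is Lück's estimate with explicit constants.

**Lemma 7.4.** *For every nonempty finite $G$-set $\Omega$,*

$$0\ \le\ \frac{\operatorname{tr}P_\Omega}{|\Omega|}-\nu(\Omega)\ \le\ \frac1{2m}.$$

*Proof.* The matrix $\Delta_\Omega$ is symmetric, has integer entries, and has the same kernel as $L_\Omega$. Its $D|\Omega|$ eigenvalues lie in $[0,K]$.

The product of its nonzero eigenvalues is, up to sign, a coefficient of its characteristic polynomial, and hence at least $1$. If $h$ eigenvalues lie in $(0,\varepsilon]$, then $1\le\varepsilon^hK^{D|\Omega|}$. Therefore $h\le|\Omega|/(4m)$.

An eigenvalue $\xi$ contributes $(1-\xi/K)^s\in[0,1]$ to $\operatorname{tr}P_\Omega$. The zero eigenvalues contribute exactly $\nu(\Omega)|\Omega|$. Those in $(0,\varepsilon]$ contribute at most $|\Omega|/(4m)$. By the choice of $s$, so do the remaining ones. ∎

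### 7.4 The Decidability Proof

*Proof of Theorem 7.1.* Let $\tau=\sum_iP_{ii}\in\mathbb Q[G]$. Writing $\mathrm{fix}_\Omega(g)$ for the fraction of points of $\Omega$ that $g$ fixes, we have

$$\frac{\operatorname{tr}P_\Omega}{|\Omega|}=\sum_g\tau(g)\cdot\mathrm{fix}_\Omega(g).\tag{6}$$

This sum is finite. For large $j$, no $g\ne\mathrm{id}$ occurring in it fixes a point of $\Omega_j$, so (6) equals $\tau(\mathrm{id})$. Lemmas 7.3 and 7.4 now give

$$r=0\ \Longrightarrow\ \tau(\mathrm{id})\ge1,\qquad\qquad r\ne0\ \Longrightarrow\ \tau(\mathrm{id})\le1-\frac1{2m}.$$

Since $\tau(\mathrm{id})$ is a computable rational, equivalence is decidable.

For the second claim, take a prime $\ell>2m\|\tau\|$ so large that all assignments are defined and invertible modulo $\ell$, and no $g\ne\mathrm{id}$ occurring in $\tau$ is the identity modulo $\ell$. Let $\Omega=\mathbb F_\ell^n$. Then $r_\Omega$ is the difference of the input-output matrices of the two programs over $\mathbb F_\ell$. It vanishes if $r=0$.

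Suppose $r\ne0$. An affine map other than the identity fixes at most a fraction $1/\ell$ of $\Omega$. By Lemma 7.4 and (6),

$$\nu(\Omega)\le\tau(\mathrm{id})+\|\tau\|/\ell<1.$$

Hence $r_\Omega\ne0$ by (5). ∎

*Remark.* The decision procedure needs only a computable embedding of $G$ into some $\mathrm{GL}_N(\mathbb Q)$, with $p$ chosen for that embedding. It therefore also covers reversible *triangular* programs, whose assignments have the form $x_i:=c\cdot x_i+e(x_1,\dots,x_{i-1})$. If $\delta\geq1$ bounds their degrees, give $x_i$ the weight $\delta^i$. Then $G$ acts faithfully on the finite-dimensional space of polynomials of weighted degree at most $\delta^n$. △

## 8 Decidability for Clocked Reversible Programs

We now allow arbitrary reversible polynomial assignments. Degrees may then grow exponentially along a run.

**Theorem 8.1.** *Equivalence of clocked reversible programs is decidable.*

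### 8.1 Embedding the Group Ring

Let $J_g$ denote the Jacobian matrix of $g$. By the chain rule,

$$g\cdot(y,A)=\bigl(g(y),\ J_g(y)A\bigr)$$

defines an action of $G$ on the finite set $X=(\mathbb Z/p^2)^n\times\mathrm{GL}_n(\mathbb F_p)$. Let $G_0$ be the stabilizer of $(0,I)$. Its index $\iota$ in $G$ is at most $|X|$.

**Lemma 8.2.** *The ring $\mathbb Q[G_0]$ embeds in a division ring.*

*Proof.* For $h\in G_0$, put $\tilde h(y)=h(py)/p$. The map $h\mapsto\tilde h$ is an injective homomorphism. Since $h(0)\equiv0\pmod{p^2}$ and $J_h(0)\equiv I\pmod p$, we have

$$\tilde h(y)=y+p\,k_h(y)\quad\text{with }k_h\in\mathbb Z_p[y]^n.$$

Let $\mathbb Z_p\langle y\rangle$ be the $p$-adic completion of $\mathbb Z_p[y_1,\dots,y_n]$. Let $W$ be the $p$-adic completion of the Weyl algebra over $\mathbb Z_p$. Its elements are the differential operators $\sum_\alpha f_\alpha\partial^\alpha$ whose coefficients $f_\alpha\in\mathbb Z_p\langle y\rangle$ tend to $0$.

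The ring $W$ is $p$-adically complete and has no $p$-torsion. Its quotient $W/pW$ is the Weyl algebra over $\mathbb F_p$, a Noetherian domain. Hence $W$ is itself a Noetherian domain, and so has a division ring of fractions $\mathcal D$ (see McConnell and Robson [2001] for this background). The characteristic of $\mathcal D$ is zero.

The action of $W$ on $\mathbb Z_p\langle y\rangle$ is faithful. Indeed, if $\alpha$ has least total degree with $f_\alpha\ne0$, then the operator maps $y^\alpha$ to $\alpha!\,f_\alpha\ne0$.

Since $p$ is odd, the numbers $p^{|\alpha|}/\alpha!$ lie in $\mathbb Z_p$ and tend to $0$. Therefore

$$T_h=\sum_\alpha\frac{p^{|\alpha|}}{\alpha!}\,k_h^\alpha\,\partial^\alpha\ \in\ W.$$

By Taylor's formula, $T_h\varphi=\varphi\circ\tilde h$. By faithfulness, $h\mapsto T_{h^{-1}}$ is multiplicative. It thus extends to a ring homomorphism $\mathbb Q[G_0]\to\mathcal D$.

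It remains to show injectivity. Finitely many distinct maps $\tilde h$ take distinct values at some integer point. A polynomial $\varphi$ can vanish at all of these values except any chosen one. The operators $T_h$ are therefore linearly independent. ∎

### 8.2 The Decidability Proof

*Proof of Theorem 8.1.* Arrange the flowcharts so that each edge carries at most one assignment. Write $M=M_0+M_1$, where $M_1$ collects the edges labelled $t:=t+1$. The other edges form an acyclic graph, so $M_0^d=0$. With $R=\sum_{i<d}M_0^i$, the runs that advance the clock by $k$ contribute

$$r_k=\gamma R\,(M_1R)^k\beta\ \in\ \mathbb Q[G]$$

to $r$. Different $r_k$ have disjoint supports. Hence $r=0$ exactly if all $r_k$ vanish.

The ring $\mathbb Q[G]$ is a free right $\mathbb Q[G_0]$-module of rank $\iota$. Left multiplication and Lemma 8.2 therefore embed it in $\mathcal D^{\iota\times\iota}$. Under this embedding, $r_k$ becomes $UA^kB$ for matrices $U,A,B$ over $\mathcal D$, where $A$ is square of size $d\iota$.

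Let $V_k$ be the right $\mathcal D$-span of the columns of $B,AB,\dots,A^{k-1}B$. If $V_{k+1}=V_k$, then $V_k$ is invariant under $A$ and the sequence is constant from there on. By dimension, this happens for some $k\le d\iota$. Consequently, if $r_k=0$ for all $k<d\iota$, then $U$ annihilates every $V_k$, and all $r_k$ vanish.

It thus suffices to compute $r_k$ for $k<d|X|$. Each is a finite formal sum of explicit polynomial maps, and can be tested for zero. ∎

## 9 On Negative Numbers

After initialization, the programs of Theorem 5.2 use only natural numbers and never subtract. They therefore fit the unsigned language of Batz et al. [2021].

If subtraction is allowed, *three variables* $x_1,x_2,z$ suffice for the undecidability of equivalence. On generating functions, $x:=x+1$ acts as the operator $S$ that multiplies by $u$. The assignment $z:=z+x$ acts as the operator $Q$ that substitutes $qu$ for $u$. With subtraction, both inverses are available. For $\Psi_c(u)=\prod_{i<c}(1-q^iu)$, we have

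$$(1-S)\,Q\,\Psi_c=\Psi_{c+1},\qquad Q^{-1}S^{-1}(1-Q)\,\Psi_c=(q^c-1)\,\Psi_{c-1},$$

where the second expression is $0$ for $c=0$. Moreover, $\Psi_c(1)=0$ exactly if $c>0$. Increment and decrement are again differences of two commands, and $x:=0$ is again a zero test. The analogue of Lemma 5.1 follows, with $\Psi_{c_j}$ in place of $\Phi_{a_j,b_j}$. By (2), the resulting programs are equivalent exactly if the machine does not halt.

## 10 Discussion

### 10.1 Expressive Languages and Proof Systems

Consider any assertion language that contains $2^{-z}$ and is effectively closed under $\mathsf{wp}$ for the programs of Theorem 5.2. By that theorem, semantic equality in this language is not recursively enumerable. The oracle of Batz et al. thus remains necessary for guard-free affine programs and a single exponential postexpectation.

Likewise, no sound and recursively enumerable proof system derives all equivalences between affine programs. This applies to equational theories and to relational logics alike.

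### 10.2 Comparing Moments

In $C_+$ and $C_-$, all variables are $O(k^2)$ after $k$ steps, and the run length has geometric tails. Each moment of $z$ is therefore the convergent sum of a rational linear recurrence sequence, and so is a computable rational.

If the machine halts, the two laws of $z$ differ by a nonzero signed measure of finite support. Some moment then differs. Hence *the number of moments needed to distinguish two affine programs has no computable bound*, even when finitely many suffice.

### 10.3 Independence

For a fresh variable $y$, consider

$$y:=0;\ \ \{y:=y+1;\ C_+\}\ [\tfrac12]\ \{C_-\}.$$

The final values of $y$ and $z$ are independent exactly if the machine does not halt. Stochastic independence is thus undecidable for guard-free affine programs.

### 10.4 Products of Random Matrices

The flowchart can be absorbed into the data. Use one block of homogeneous coordinates for each node $(\lambda,s)$. For each edge between such nodes, take the matrix that applies the edge's command, moves the result from the source block to the target block, and sends all other blocks to zero. Let $v$ represent the zero state in block $(\lambda_0,+)$, and let the linear form $f_\pm$ read $z+1$ in block $(\mathit{halt},\pm)$.

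For a product $B_k$ of $k$ independent, uniformly chosen matrices, $f_\pm(B_kv)$ is $0$ unless the chosen edges form a path from $(\lambda_0,+)$ to $(\mathit{halt},\pm)$. By Lemma 5.1, the two values have the same law for every $k$ exactly if the machine does not halt. Equality in law is therefore undecidable for *two linear statistics of a product of i.i.d. nonnegative integer matrices*.

### 10.5 Programs without Additions

Theorem 7.1 shows that Theorem 5.2 needs erasure. It also needs the additions $z:=z+v$. With only $v:=v+1$ and $v:=0$, a run maps each variable $v$ to $v+k_v$ or to $k_v$. Read runs backwards and remember which variables have been erased. For each set of erased variables, this gives a finite linear system for the generating function of the numbers $k_v$. The solutions are rational functions and can be compared exactly.

## 11 Conclusion and Future Work

We have shown that *removing guards does not make probabilistic programs tractable*. Equivalence is undecidable for affine assignments, and moment invariants are undecidable for quadratic ones. For affine programs, *forbidding erasure restores decidability*, and equivalence can then be checked over a single finite field.

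*Future Work.* One entry of Table 1 remains open: reversible polynomial programs without a clock. Our method would need an analogue of Theorem 7.2 for groups of polynomial automorphisms, which is a form of the Atiyah conjecture.

Our decidability results compare all variables on all inputs. Fixing the input or hiding variables amounts to erasure at the two ends of a program, and we do not know whether that alone causes undecidability. Finally, the bounds in Sections 7 and 8 are large, and the complexity of both problems remains to be determined.

## References

- E. Bartocci, L. Kovács, M. Stankovič. 2019. Automatic generation of moment-based invariants for Prob-solvable loops. *ATVA*.
- H. Bass, A. Lubotzky. 1983. Automorphisms of groups and of schemes of finite type. *Israel J. Math.* 44.
- K. Batz, B. L. Kaminski, J.-P. Katoen, C. Matheja. 2021. Relatively complete verification of probabilistic programs. *POPL*. arXiv:2010.14548.
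- K. Batz, J.-P. Katoen, N. Orhan. 2025. Quantifier elimination and Craig interpolation, quantitatively. arXiv:2501.15156.
- N. Bergeron, P. Linnell, W. Lück, R. Sauer. 2014. On the growth of Betti numbers in $p$-adic analytic towers. *Groups Geom. Dyn.* 8.
- P. Blasiak, P. Flajolet. 2011. Combinatorial models of creation–annihilation. *Sém. Lothar. Combin.* 65.
- M. Chen, J.-P. Katoen, L. Klinkenberg, T. Winkler. 2022. Does a program yield the right distribution? *CAV*.
- S. A. Cook. 1978. Soundness and completeness of an axiom system for program verification. *SIAM J. Comput.* 7.
- D. R. Farkas, P. A. Linnell. 2006. Congruence subgroups and the Atiyah conjecture. *Contemp. Math.* 420.
- Ł. Grabowski. 2015. Vanishing of $\ell^2$-cohomology as a computational problem. *Bull. London Math. Soc.* 47.
- T. Harju, J. Karhumäki. 1991. The equivalence problem of multitape finite automata. *Theor. Comput. Sci.* 78.
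- M. Harris. 1979. $p$-adic representations arising from descent on abelian varieties. *Compositio Math.* 39. Correction in vol. 121, 2000.
- E. Hrushovski, J. Ouaknine, A. Pouly, J. Worrell. 2023. On strongest algebraic program invariants. *J. ACM* 70.
- V. Kac, P. Cheung. 2002. *Quantum Calculus*. Springer.
- M. Karr. 1976. Affine relationships among variables of a program. *Acta Inf.* 6.
- S. Kiefer, A. Murawski, J. Ouaknine, B. Wachter, J. Worrell. 2013. On the complexity of equivalence and minimisation for $\mathbb Q$-weighted automata. *Log. Methods Comput. Sci.* 9.
- D. Kozen. 1985. A probabilistic PDL. *J. Comput. Syst. Sci.* 30.
- C. Löh, M. Uschold. 2023. $L^2$-Betti numbers and computability of reals. *Computability* 12.
- W. Lück. 1994. Approximating $L^2$-invariants by their finite-dimensional analogues. *Geom. Funct. Anal.* 4.
- R. Majumdar, V. R. Sathiyanarayana. 2025. Sound and complete proof rules for probabilistic termination. *POPL*. arXiv:2404.19724.
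- J. C. McConnell, J. C. Robson. 2001. *Noncommutative Noetherian Rings*. AMS.
- A. McIver, C. Morgan. 2005. *Abstraction, Refinement and Proof for Probabilistic Systems*. Springer.
- M. Minsky. 1967. *Computation: Finite and Infinite Machines*. Prentice-Hall.
- M. Moosbrugger, M. Stankovič, E. Bartocci, L. Kovács. 2022. This is the moment for probabilistic loops. *OOPSLA*.
- J. Müllner, M. Moosbrugger, L. Kovács. 2024. Strong invariants are hard. *POPL*.
- A. Murawski, J. Ouaknine. 2005. On probabilistic program equivalence and refinement. *CONCUR*.
- B. Poonen. 2014. $p$-adic interpolation of iterates. *Bull. London Math. Soc.* 46.
- W. Różowski, A. Silva. 2024. A completeness theorem for probabilistic regular expressions. *LICS*.
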